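\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\x}{\mathbf x}
\newcommand{\g}{\mathbf g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\n}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Smallest Vector Algorithm on cubic numbers]{The Smallest Vector Algorithm on cubic numbers: Sturmian loops, fundamental units and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J70, 11J13, 11R16, 11R27}

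\begin{abstract}
Drouin proved that his two-dimensional continued fraction algorithm repeats a complete quotient if and only if its input is cubic. We describe the whole expansion of a cubic input. It has finitely many complete quotients, it is eventually driven by an irrational rotation, and its loops generate all positive units of norm one preserving the underlying module. We also determine exactly when it is eventually periodic: never in a totally real field, and in a complex field if and only if an explicit invariant of the basis does not exceed a threshold attached to the module. The main tool is a merging theorem of Serret type.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Presentation of the main results}

For the ordinary continued fraction, three properties of an irrational number are equivalent: it is quadratic; some complete quotient occurs twice; the expansion is eventually periodic. Drouin \cite{Dr} extended the equivalence of the first two to dimension two, with the following algorithm.

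Let $\X=(x_0,x_1,x_2)$ be rationally independent, with $0<x_0<x_1<x_2$, and let
$M=\Z x_0+\Z x_1+\Z x_2\subset\R$. Each $\alpha\in M$ equals $\g\cdot\X$ for a unique $\g\in\Z^3$. Let $\alpha'$ be the orthogonal projection of $\g$ on the plane $\mathbb P=\X^\perp$.

\begin{definition}
The \emph{Smallest Vector Algorithm} (SVA) starts from the basis $B_0=\{x_0,x_1,x_2\}$ of $M$. To pass from $B_s$ to $B_{s+1}$, choose $a>b$ in $B_s$ with $\n{a'-b'}$ minimal, and replace $a$ by $a-b$. Let $\X_s=(x_{0,s},x_{1,s},x_{2,s})$ list $B_s$ in increasing order. The \emph{complete quotients} are the points $\x_s=\X_s/x_{2,s}$. A \emph{loop} is a relation $\X_{s+p}=\lambda\X_s$ with $p>0$. The algorithm is \emph{eventually periodic} if such a relation holds, with the same $p$ and $\lambda$, for all large $s$.
\end{definition}

There is never a tie: $\n{\alpha'}^2=\n{\g}^2-\alpha^2/\n{\X}^2$, so the fractional part of $\n{\alpha'}^2$ determines $\alpha$ when $0<\alpha<\n{\X}$.

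Call $\X$ \emph{cubic} if the ratios of its coordinates lie in a cubic field $K\subset\R$. We then rescale so that $\X\in K^3$. The Lagrange Loop Theorem \cite[Theorem 1]{Dr} states that there is at least one loop if and only if $\X$ is cubic, and that $\lambda$ is then a unit. Since $\x_{s+1}$ is not a function of $\x_s$, this leaves open what happens after the loop, and which units appear. Put
\[
U=\{\lambda\in K:\ \lambda>0,\ \lambda M=M,\ N_{K/\Q}(\lambda)=1\}.
\]
This group is free abelian, of rank $2$ if $K$ is totally real and of rank $1$ if $K$ is complex.

\begin{theorem}[Sturmian Lagrange Theorem]\label{T1}
Let $\X$ be cubic. There exist units $\varepsilon_+,\varepsilon_-\in(0,1)$ which \emph{generate} $U$, an irrational $\vartheta\in(0,1)$, a real $\varphi$, and indices $s_0<s_1<\cdots$ with the following properties, where $\varphi_n$ is the fractional part of $\varphi+n\vartheta$.

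\textbf{a)} For every $n\ge0$,
\[
\X_{s_{n+1}}=\begin{cases}\varepsilon_+\X_{s_n}&\text{if }\varphi_n<1-\vartheta,\\ \varepsilon_-\X_{s_n}&\text{if }\varphi_n\ge1-\vartheta.\end{cases}
\]

\textbf{b)} There is a partition of $[0,1)$ into finitely many intervals such that the word $\x_{s_n}\x_{s_n+1}\cdots\x_{s_{n+1}-1}$ depends only on the interval containing $\varphi_n$.
\end{theorem}

Thus the tail of the expansion consists entirely of loops, whose multipliers form a Sturmian sequence. In a totally real field the two multipliers are a basis of $U$, although the algorithm is never given the conjugates of $\X$.

\begin{corollary}
For a rationally independent $\X$ the following are equivalent.
\begin{enumerate}
\item $\X$ is cubic.
\item The sequence $(\x_s)$ takes finitely many values.
\item Some tail of $(\x_s)$ has $O(N)$ distinct blocks of length $N$, and each of its blocks recurs with bounded gaps and has a positive frequency.
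\end{enumerate}
\end{corollary}

We turn to periodicity. Let $\Y=(y_0,y_1,y_2)$ be the basis of $K$ with $\operatorname{Tr}(x_iy_j)=\delta_{ij}$. If $K$ has a non-real embedding $\sigma$, put
\[
E(\X)=\frac{|\sigma(y_0)^2+\sigma(y_1)^2+\sigma(y_2)^2|}{|\sigma(y_0)|^2+|\sigma(y_1)|^2+|\sigma(y_2)|^2}.
\]

\begin{theorem}[Periodicity Theorem]\label{T2}
Let $\X$ be cubic.

\textbf{a)} If $K$ is totally real, the SVA is not eventually periodic.

\textbf{b)} If $K$ is complex, there is a number $\tau(M)\in(0,13/19]$, depending only on the module and given by \eqref{tau}, such that
\[
\text{the SVA is eventually periodic}\iff E(\X)\le\tau(M).
\]
All periodic bases of $M$ have the same tail, and the multiplier of the shortest period is the fundamental unit, that is, the generator $\varepsilon<1$ of $U$.

\textbf{c)} Every such complex module $M$ has infinitely many non-proportional periodic bases, and infinitely many non-proportional non-periodic ones.
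\end{theorem}

\subsection{The geometrical results}

The proofs require us to vary the map $\alpha\mapsto\alpha'$. In this subsection $\X$ need not be cubic.

A \emph{projection} is an additive map $v$ from $M$ to a Euclidean plane such that the points $(v(\alpha),\alpha)$ form a lattice in three-dimensional space. We write $\n\alpha$, $\ip\alpha\beta$ and $\alpha\wedge\beta$ for the length, scalar product and determinant of the images under $v$. The projection is \emph{without ties} if $\n\alpha=\n\beta$ implies $\alpha=\pm\beta$.

A \emph{state} is a basis $B=\{a,b,c\}$ of $M$, made of positive numbers, whose image is a triangle with $0$ in its interior. Its \emph{edges} are the differences of its elements, and $\delta$ is the length of a shortest edge. The \emph{weights} $q_a=|b\wedge c|$, $q_b=|c\wedge a|$, $q_c=|a\wedge b|$ satisfy $q_av(a)+q_bv(b)+q_cv(c)=0$. Their sum $A$ is twice the area of the triangle.

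For $a>b$, the \emph{subtraction} $a\mapsto a-b$ gives a new state, in which $a-b,b,c$ have weights $q_a,\ q_a+q_b,\ q_c$. Consequently:
\begin{equation}\label{weights}
\begin{gathered}
A-q_\alpha\text{ does not decrease while $\alpha$ stays in the state;}\\
\text{for a newly created $\alpha$, it equals the previous value of }A.
\end{gathered}
\end{equation}
A \emph{step} is a subtraction along a shortest edge, and an \emph{orbit} is an infinite sequence of states linked by steps. Put
\[
k(B)=\min_{\alpha\in B}\frac{A-q_\alpha}{\n\alpha^2},\qquad \kappa=\frac{\sqrt3}2 ,
\]
and call $B$ \emph{fat} if $k(B)\ge\kappa$.

\begin{theorem}[Geometrical Theorem]\label{T3}
\textbf{a)} For any projection and any state, either all angles of the triangle are less than $120^\circ$ and $A\ge\kappa\delta^2$, or $k<\min(\kappa,A/\delta^2)$. Hence $A\ge\min(k,\kappa)\delta^2$, and $\min(k,\kappa)$ does not decrease along an orbit.

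\textbf{b)} All states of the SVA are fat, and for \emph{every} $s$,
\[
\frac{x_{0,s}}{\n\X}\,\max\bigl(\delta(B_s),\n{x_{0,s}'},\n{x_{1,s}'},\n{x_{2,s}'}\bigr)^2<\frac2{\sqrt3}.
\]
The constant cannot be lowered.
\end{theorem}

The corresponding statements in \cite[Theorems 2a and 3]{Dr} hold along a subsequence, with unspecified constants. The last theorem is the heart of the paper.

\begin{theorem}[Merging Theorem]\label{T4}
For a projection without ties, any two orbits starting from fat states have a state in common, and hence the same tail.
\end{theorem}

\subsection{Numerical examples}

\begin{example}
Let $\rho=0.7548\ldots$ be the real root of $\rho^3+\rho^2=1$, and let $M=\Z[\rho]$. For the projection $\sigma$, the set $\{1,\rho,\rho^2\}$ is a state with edges $\rho^3,\rho^5,\rho^6$, and one step multiplies it by $\rho$. Formula \eqref{tau} gives $\tau(M)=\rho\sqrt{(1-\rho^4)/5}=0.277\ldots$

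For $\X=(\rho^3,\rho,1)$, the dual basis is proportional to $(-\rho^3,\rho,1)$ and $E=0.162\ldots$, so the SVA is eventually periodic, with period $1$. For $\X=(\rho^2,\rho,1)$, the dual basis is proportional to $(\rho^2,1,\rho)$ and $E=0.471\ldots$, so it is not.
\end{example}

\begin{example}
For $\X=(1,N^{1/3},N^{2/3})$ one finds $E=(u-1)/\sqrt{u^2+u+1}$, where $u=N^{2/3}$. This exceeds $13/19$ for every non-cube integer $N\ge10$. So neither example of \cite[\S1.4]{Dr} is eventually periodic: the first is totally real, and the second has $N=13$.
\end{example}

\subsection{Plan of the paper}

The theorems are proved in the order of their statements. Sections 2 and 3 deduce Theorems \ref{T1} and \ref{T2} from Theorems \ref{T3} and \ref{T4}. Section 4 deduces Theorem \ref{T4} from Theorem \ref{T3} and Lemma \ref{basic}. Section 5 proves Theorem \ref{T3} directly from the definitions. Section 6 discusses related work.

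\section{Demonstration of the Sturmian Lagrange Theorem}

\subsection{A basic lemma}

An element of $M$ is \emph{mixed} for a state if it has both a positive and a negative coordinate in that basis. A state is \emph{$r$-reduced} if its elements have length at most $r$ and $\delta>r$. The next lemma uses only Theorem \ref{T3}a. Its parts a) and b) are variants of Lemma 2 and the Prism Lemma of \cite{Dr}.

\begin{lemma}\label{basic}
\textbf{a)} Along an orbit, $\delta$ and $A$ tend to infinity. If the elements of the first state have length at most $r$, the orbit contains an $r$-reduced state.

\textbf{b)} A mixed element has length at least $\frac12\sqrt{kA}$.

\textbf{c)} Let $v^*$ be a projection with dense image, and let $0<k_0\le\kappa$. There is a finite set of bases which contains, for every $v$ near $v^*$, all $1$-reduced states with $k\ge k_0$.
\end{lemma}

\begin{proof}
a) The element created by a step is mixed before the step, and is a non-negative combination of every later state. So the created elements are distinct. They lie in a bounded interval, so their lengths $\delta$ tend to infinity. By Theorem \ref{T3}a, so does $A$. The first state with $\delta>r$ is $r$-reduced.

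b) Up to sign and labelling, the element is $\alpha=la-mb+nc$ with $l,m\ge1$ and $n\ge0$. Then $|\alpha\wedge c|\ge q_a+q_b$ and $|\alpha\wedge a|\ge q_c$. Hence $A\le\n\alpha(\n a+\n c)\le2\n\alpha\sqrt{A/k}$.

c) Such a state has $A\ge k_0$, so its mixed elements have length at least $k_0/2$. By density, choose three independent positive elements of $v^*$-length less than $k_0/2$. For $v$ near $v^*$ they are non-negative integer combinations of the state, and each element of the state occurs in one of them. The elements of the state are therefore bounded both as real numbers and in length.
\end{proof}

\subsection{The action of the units}

Let $\X$ be cubic, and let $\sigma_1,\sigma_2$ be the embeddings of $K$ other than the inclusion. Put $\iota=1$ if they are real, and $\iota=\sqrt{-1}$ otherwise. By trace duality, $\sigma_1(\Y)\cdot\X=\sigma_2(\Y)\cdot\X=0$, and the integer vector attached to $\alpha\in M$ is $\alpha\Y+\sigma_1(\alpha\Y)+\sigma_2(\alpha\Y)$. For real $\theta$ define a projection to $\mathbb P$ by
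\[
v_\theta(\alpha)=e^{\iota\theta}\sigma_1(\alpha\Y)+e^{-\iota\theta}\sigma_2(\alpha\Y).
\]
Then $\alpha'=v_0(\alpha)+\alpha\Y'$, where $\Y'$ is the orthogonal projection of $\Y$ on $\mathbb P$.

The $v_\theta$ differ by linear maps of determinant $1$, so they have the same states and weights. Their common kernel in $\R^3$ is $\R\Y$, which lies in no rational plane. Hence their images are dense, and independent elements of $M$ have non-collinear images. With $\xi=e^{2\iota\theta}$ and the bilinear dot product,
\begin{equation}\label{laurent}
\n{v_\theta(\alpha)}^2=\sigma_1(\alpha^2\,\Y\cdot\Y)\,\xi+2\,\sigma_1(\alpha\Y)\cdot\sigma_2(\alpha\Y)+\sigma_2(\alpha^2\,\Y\cdot\Y)\,\xi^{-1}.
\end{equation}
This Laurent polynomial has algebraic coefficients, and its coefficient of $\xi$ determines $\alpha^2$.

Let $\mathcal L$ be the group of $(t,\theta)\in\R^2$ such that
$(\sigma_1\lambda,\sigma_2\lambda)=\pm(e^{t+\iota\theta},e^{t-\iota\theta})$ for some $\lambda\in U$. By Dirichlet's unit theorem it is a lattice; in the complex case it contains $(0,\pi)$. The map $(t,\theta)\mapsto\lambda=e^{-2t}$ sends $\mathcal L$ onto $U$. The coordinate $\theta$ is injective on $\mathcal L$, because $\sigma_1\lambda=\sigma_2\lambda$ forces $\lambda\in\Q$. For $(t,\theta)\in\mathcal L$ we have
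\begin{equation}\label{renorm}
\pm e^{-t}(\lambda\alpha)'=v_\theta(\alpha)\pm e^{-3t}\alpha\Y'.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}\label{proof1}

\emph{First step: a state which cannot be avoided.}
By \eqref{laurent}, for $\theta^*$ outside a countable set, $v^*=v_{\theta^*}$ is without ties and none of its states has $k=\kappa$. Fix such a $\theta^*$. Let $\mathcal F$ be the finite set of Lemma \ref{basic}c, for $k_0=\kappa$. If $v$ is near $v^*$, a member of $\mathcal F$ which is a fat state for $v$ is also one for $v^*$.

By Theorem \ref{T4}, the $v^*$-orbits of these finitely many fat states pass through a common state $B^*$. (The second step shows that there is at least one such orbit.) We may replace $B^*$ by any later state of its orbit. Reaching $B^*$ involves finitely many strict inequalities. So $v^*$ has an open neighbourhood $\mathcal N$ such that, for $v\in\mathcal N$, the orbit of every fat $1$-reduced state contains $B^*$.

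\emph{Second step: the rotation.}
The $t$-axis has irrational slope with respect to $\mathcal L$. Two consecutive convergents of this slope give a basis $(t_+,\theta_+),(t_-,\theta_-)$ of $\mathcal L$ with $t_\pm>0$ and $\theta_-<0<\theta_+$, where $|\theta_\pm|$ are as small as we wish. The units $\varepsilon_\pm=e^{-2t_\pm}$ generate $U$. Let $J=[\theta^*+\theta_-,\theta^*+\theta_+)$. We arrange that $J$ has length less than $\pi$, and that $v_\theta\in\mathcal N$ on its closure.

Choose $(t_0,\theta_0)\in\mathcal L$ with $\theta_0\in J$. Obtain $(t_{n+1},\theta_{n+1})$ from $(t_n,\theta_n)$ by adding $(t_+,\theta_+)$ if $\theta_n<\theta^*$, and $(t_-,\theta_-)$ otherwise. When $J$ is identified affinely with $[0,1)$, the sequence $\theta_n$ becomes an orbit $\varphi_n$ of the rotation by the irrational number $\vartheta=\theta_+/(\theta_+-\theta_-)$. The condition $\theta_n<\theta^*$ becomes $\varphi_n<1-\vartheta$.

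Put $\lambda_n=e^{-2t_n}$, and let $w_n(\alpha)$ be the expression \eqref{renorm} for $(t_n,\theta_n)$. For large $n$, $w_n\in\mathcal N$. By Theorem \ref{T3}b, $(\lambda_n^{-1}B_s)_{s\ge0}$ is an orbit of fat states for $w_n$. Its first elements have length at most $e^{-t_n}\le1$. It therefore contains a $1$-reduced state, and then $B^*$. Thus
\[
B_{s_n}=\lambda_nB^*
\]
for some $s_n$. The $s_n$ increase, since $\lambda_n$ and the sum of the elements of $B_s$ both decrease. After discarding finitely many $n$, this proves a).

\emph{Third step: between two passages.}
There are finitely many chains of subtractions from $B^*$ to $\varepsilon_\pm B^*$. Indeed, every element in such a chain is a non-negative integer combination of $\varepsilon_\pm B^*$ and is at most $\max B^*$. The chain followed for $w_n$ is therefore determined by the sign of $\theta_n-\theta^*$ and by the signs of finitely many differences
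\[
\n{w_n(\alpha)}^2-\n{w_n(\beta)}^2=f_{\alpha,\beta}(\xi_n)+O(e^{-3t_n}),\qquad \alpha\ne\pm\beta .
\]
Here $\xi_n=e^{2\iota\theta_n}$, and $f_{\alpha,\beta}$ is a non-zero Laurent polynomial with algebraic coefficients, by \eqref{laurent}.

We use Baker's theorem \cite[Theorem 3.1]{Ba} in the following form. For fixed non-zero algebraic numbers $\zeta_0,\zeta_1,\zeta_2$ there is a constant $C$ such that, for integers $l,m$, the number $|\zeta_0\zeta_1^l\zeta_2^m-1|$ is either zero or at least $(|l|+|m|+2)^{-C}$.

The $\xi_n$ are distinct, and $\xi_n=\xi_0\xi_+^l\xi_-^{n-l}$ with $0\le l\le n$ and $\xi_\pm=\sigma_1\varepsilon_\pm/\sigma_2\varepsilon_\pm$. Applying Baker's theorem to each non-zero root of $f_{\alpha,\beta}$ gives $|f_{\alpha,\beta}(\xi_n)|\ge n^{-C'}$ for large $n$. But $t_n$ grows linearly, so the error term does not affect the sign. Hence, for large $n$:
\begin{equation}\label{exact}
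\text{the chain }(\lambda_n^{-1}B_s)_{s_n\le s\le s_{n+1}}\text{ consists of steps for $v_{\theta_n}$, none involving a tie.}
\end{equation}
Cutting $J$ at $\theta^*$ and at the finitely many zeros of the functions $f_{\alpha,\beta}(e^{2\iota\theta})$ proves b). \qed

\begin{proof}[Proof of the Corollary]
Clearly (3) implies (2). Property (2) gives a loop, hence (1) by \cite[Theorem 1]{Dr}. Assume (1), and discard the finitely many $n$ for which $\varphi_n$ is an endpoint in Theorem \ref{T1}b, together with all earlier $n$. A block of length $N$ starting in the $n$-th word is determined by a bounded offset and by the position of $\varphi_n$ among $O(N)$ points of the circle. An irrational rotation visits each open interval with bounded gaps and with frequency equal to its length. This gives (3).
\end{proof}

\section{Demonstration of the Periodicity Theorem}

\subsection{Totally real fields}

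Suppose $B_{s+np}=\lambda^nB_s$ for all $n\ge0$. Doubling $p$, we may assume that $\lambda\in U$. It comes from a point $(t,\theta)\in\mathcal L$ with $t>0$, and so $\theta\ne0$. By \eqref{renorm}, after division by $e^{nt}$ the three projected vectors of $B_{s+np}$ have length of order $e^{n|\theta|}$, while $A=O(1+e^{n|\theta|-3nt})$. Thus $k(B_{s+np})\to0$, contrary to Theorem \ref{T3}b. This proves a).

\subsection{The cycle of a complex module}

Let $K$ be complex, $\sigma=\sigma_1$, and let $\varepsilon<1$ generate $U$. For complex $\omega$ with $|\omega|<1$, consider the metric
\[
\n\alpha_\omega^2=|\sigma\alpha|^2+\operatorname{Re}\bigl(\omega\,\sigma(\alpha)^2\bigr).
\]
By \eqref{laurent}, the metrics of the $v_\theta$ are, up to a constant factor, exactly those with $|\omega|=E(\X)$. All the metrics $\n\cdot_\omega$ have the same states, and $B^*$ is one of them. The value $\omega=0$ corresponds to the projection $\sigma$. It is without ties: $|\sigma\alpha|^2=N_{K/\Q}(\alpha)/\alpha$, so equal lengths force $\alpha/\beta\in\Q$.

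\begin{lemma}\label{perfat}
Let $0\le E<1$. Let $(C_s)_{s\in\Z}$ satisfy $C_{s+p}=\lambda C_s$ with $p>0$, and be an orbit for every $\omega$ with $|\omega|=E$. Then all $C_s$ are fat for these $\omega$.
\end{lemma}

\begin{proof}
Multiplication by $\lambda$ permutes these metrics up to scale. So $A/\delta^2$ attains a minimum $\mu$ over all $s$ and $\omega$. As $\lambda<1$, every element of $C_s$ was created at an earlier step. By \eqref{weights}, $k\ge\mu$ for all $s$ and $\omega$. Where the minimum is attained, the second alternative of Theorem \ref{T3}a is thus impossible. Hence $\mu\ge\kappa$.
\end{proof}

\begin{proposition}\label{cycle}
For the projection $\sigma$ there is an orbit $(C_s)_{s\in\Z}$, with $C_{s+p}=\varepsilon C_s$ for some $p>0$, which every orbit eventually joins.
\end{proposition}

\begin{proof}
Along a given orbit, $k$ is bounded below. For large $n$ the orbit contains a $|\sigma\varepsilon|^n$-reduced state, and division by $\varepsilon^n$ makes this state $1$-reduced. By Lemma \ref{basic}c, two states of the orbit differ by a non-trivial power of $\varepsilon$. Steps for $\sigma$ commute with multiplication by $\varepsilon$, so the orbit is periodic from there on. Extend its periodic part to all $s\in\Z$. By Lemma \ref{perfat} it is fat.

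By Theorem \ref{T4}, all orbits therefore have the same tail. In particular an orbit and its multiple by $\varepsilon$ have the same tail, which gives $C_{s+p}=\varepsilon C_s$.
\end{proof}

We call $(C_s)$ the \emph{cycle} of $M$, and define
\begin{equation}\label{tau}
\tau(M)=\min\frac{|\sigma g|^2-|\sigma f|^2}{|\sigma(g^2-f^2)|}>0 .
\end{equation}
The minimum is over the $p$ states of a period, with $f$ the $\sigma$-shortest edge and $g$ either of the other two. The reason for this definition is the equivalence
\begin{equation}\label{circle}
\n f_\omega\le\n g_\omega\ \text{ for all }|\omega|=E
\iff E\,|\sigma(g^2-f^2)|\le|\sigma g|^2-|\sigma f|^2 .
\end{equation}

\subsection{Proof of parts b) and c)}

Suppose the SVA is eventually periodic, with multiplier $\lambda$. Then $\lambda\in U$ comes from some $(t,\theta)\in\mathcal L$ with $t>0$. This point is independent of $(0,\pi)$, so $\theta/\pi$ is irrational. Fix a large $s$, and let $f$ be the edge chosen in $B_s$. The edge chosen in $\lambda^nB_s$ is $\lambda^nf$. By \eqref{renorm} and the density of $n\theta$ modulo $\pi$, the edge $f$ is a shortest one for every $\omega$ with $|\omega|=E(\X)$. By \eqref{circle} it is also shortest for $\sigma$. So the tail of $(B_s)$ is a $\sigma$-orbit and joins the cycle. Now \eqref{circle} gives $E(\X)\le\tau(M)$. The assertions on the tail and the multiplier follow from Proposition \ref{cycle}.

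Conversely, let $E(\X)\le\tau(M)$. By \eqref{circle} and Lemma \ref{perfat}, the cycle is an orbit of fat states for every $v_\theta$. By Theorem \ref{T4} for $v^*$, we can choose the state $B^*$ of \S\ref{proof1} on the cycle. For large $n$, the chain in \eqref{exact} must then follow the cycle. Since the cycle is invariant under $\lambda_n$, the SVA eventually follows it too.

For the bound on $\tau(M)$, take $0\le E<1$ with $E\le\tau(M)$. As before, the cycle is fat whenever $|\omega|=E$. Let $a$ be the $\sigma$-longest element of one of its states. The metric $\n\cdot_\omega$ multiplies areas by $\sqrt{1-E^2}$, so $A-q_a\le2\sqrt{1-E^2}\,|\sigma a|^2$. For a suitable $\omega$ we have $\n a_\omega^2=(1+E)|\sigma a|^2$. Hence $\kappa(1+E)\le2\sqrt{1-E^2}$, that is, $E\le13/19$. This proves b).

For c) we use a theorem of Dani and Raghavan \cite{DR}: if two vectors of $\R^3$ span a plane containing no non-zero rational vector, the $\mathrm{SL}_3(\Z)$-orbit of this pair is dense in $\R^3\times\R^3$. It applies to the real and imaginary parts of $\sigma\Y$, which span $\mathbb P$. For $\Gamma\in \mathrm{SL}_3(\Z)$, the triplet $\Gamma\Y$ is dual to a basis of $M$. Changing the signs and the order of a basis does not change $E$. So the values of $E$ on positive increasing bases of $M$ are dense in $[0,1]$. Proportional bases have the same $E$, and c) follows from b). \qed

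\begin{remark}
One could ask only that the projective sequence $(\x_s)$ be eventually periodic. Except possibly in the single field $\Q(\rho)$, $\rho^3+\rho^2=1$, this is the same condition. Indeed, it gives $\X_{s+p}=\lambda_s\X_s$, and $\lambda_{s+1}=\lambda_s$ unless two different subtractions from one triplet $a<b<c$ have proportional results.

The results $T_1=\{a,b-a,c\}$ and $T_2=\{a,b,c-a\}$ are distinct and have equal sums, so they are not proportional. If $\{a,b,c-b\}=\mu T_i$, then $\mu<1$, and comparison of the ordered elements gives $c-b=\mu a$. For $i=2$ it also gives $a=\mu b$ and $b=\mu(c-a)$, which force $\mu=1$. For $i=1$ it gives $a=\mu(b-a)$ and $b=\mu c$, whence $\mu=\rho$.
\end{remark}

\section{From the Geometrical Theorem to the Merging Theorem}

Fix a projection without ties. Write $B\sim\tilde B$ if the orbits of the two states meet; this is an equivalence relation. We shall show that, for suitable large $r$, all fat $r$-reduced states are equivalent to one state which depends only on $r$. When $r$ is given, \emph{short} means of length at most $r$.

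\subsection{Short mixed elements}

\begin{lemma}\label{short}
Suppose a fat $r$-reduced state has a short mixed element. Then it can be labelled $\{a,b,c\}$ so that:

\textbf{a)} every short mixed element is $\pm(c-ma-nb)$ with $m,n\ge1$;

\textbf{b)} if $u=c-ma-nb$ is short, with $m,n\ge0$, then $u\pm(ia-jb)$ is not short for any integers $i,j\ge1$.
\end{lemma}

\begin{proof}
We identify elements with their images in the plane.

a) Up to sign and labelling, a short mixed element is $\alpha=ma+nb-lc$ with $l,n\ge1$ and $m\ge0$. Put $P=a-c$ and $Q=b-c$. In the cone $\mathcal C$ spanned by $a$ and $b$, the directions of $a,P,-c,Q,b$ occur in this order. Edges are longer than elements of the state, so $\ip Pa$, $\ip Qb$ and $\ip Q{-c}$ are positive. Now
\[
\alpha=Q+ma+(n-1)b+(l-1)(-c).
\]
If $m=0$ or $\ip Qa\ge0$, this gives $\n\alpha\ge\n Q>r$. Hence $m\ge1$ and $\ip ab<\ip ac$. By symmetry $\ip ab<\ip bc$. These inequalities single out $c$ independently of $\alpha$.

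Suppose $l\ge2$, so that $\alpha\in P+Q+\mathcal C$. We reach a contradiction by finding a unit vector $\mathbf n$ whose scalar product is non-negative on $\mathcal C$ and exceeds $r/2$ on both $P$ and $Q$. The angle between $P$ and $Q$ is less than $120^\circ$, by Theorem \ref{T3}a. So their unit bisector will do, unless it makes an obtuse angle with $a$ or $b$, say with $a$. In that case the angle between $a$ and $P$ lies between $30^\circ$ and $90^\circ$. Take $\mathbf n$ perpendicular to $a$, on the side of $b$. Then $\ip{\mathbf n}Q\ge\ip{\mathbf n}{-c}=\ip{\mathbf n}P>r/2$.

b) For $u=c$ this follows from a). Otherwise $m,n\ge1$, and by symmetry we may assume $j\ge i$. The set
\[
D=\{(\mu,\nu)\in\R^2:\n{v(c)-\mu v(a)-\nu v(b)}\le r\}
\]
is a filled ellipse whose centre has negative coordinates. It contains $(0,0)$ and $(m,n)$. It does not contain $(1,0)$ or $(0,1)$, nor therefore $(0,j/i)$. The line $j\mu+i\nu=j$ meets $D$ between $(1,0)$ and $(0,j/i)$, so its chord is shorter than the vector $(i,-j)$. The parallel chord through $(m,n)$ is farther from the centre, hence shorter still.
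\end{proof}

\subsection{Following a pair of elements}

A labelled state $(a,b;c)$ is \emph{wide} if $\n{a-b}$ exceeds $\n a$, $\n b$ and $\n c$. A reduced state is wide for every labelling. The next step from a wide state is of one of three kinds:
\begin{itemize}
\item a \emph{base step} replaces the pair $(a,b)$ by $(a-b,b)$ or $(a,b-a)$;
\item a \emph{side step} replaces $c$ by $c-a$ or $c-b$;
\item an \emph{exit} subtracts $c$ from $a$ or from $b$.
\end{itemize}
Side steps keep the state wide. So do base steps, and they increase the distance within the pair: by convexity, $\n a<\n{a-b}$ implies $\n{a-b}<\n{a-2b}$. If the next step is a base step, the state is $r$-reduced for all $r$ slightly less than $\n{a-b}$.

An exit occurs after finitely many steps. Otherwise a fixed positive element $Na-c$ would remain mixed forever, contrary to Lemma \ref{basic}a,b.

Write $u\preceq w$ if $w-u$ is a non-negative integer combination of $a$ and $b$. Call $u$ \emph{minimal} if $\n u<\n{u\pm(ia-jb)}$ for all $i,j\ge1$. Both properties are preserved when a base step changes the pair.

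\begin{lemma}\label{skip}
Let $(a,b;c)$ be wide, and let $u\preceq c$ be minimal, with $u\ne c$. Then the shorter of $c-a$ and $c-b$ is $\succeq u$. In particular, if $u>0$, the next step is a base step or a side step preserving $u\preceq c$.
\end{lemma}

\begin{proof}
This is clear if $c-u$ involves both $a$ and $b$. Suppose, say, that $c=u+ma$, and put $e=a-b$. Wideness gives $\ip ae>0$, so
\[
\n{c-b}^2-\n{c-a}^2=\n{u+e}^2-\n u^2+2(m-1)\ip ae>0.\qedhere
\]
\end{proof}

The next lemma says that an orbit which has not yet made its exit catches up with one which has.

\begin{lemma}\label{exit}
Let $(a,b;c)$ be fat and wide. Let $u,\bar u$ be positive elements with $u+\bar u=a$ and $u\preceq c$. Assume:
\begin{enumerate}
\item[(i)] some $h\preceq-\bar u$ has $\n h<\n{a-b}$;
\item[(ii)] $\n{w+ia-jb}>\max(\n u,\n{\bar u})$ for $w\in\{u,\bar u\}$, $i\ge0$, $j\ge1$.
\end{enumerate}
Then $F=\{u,\bar u,b\}$ is a state, and $F\sim\{a,b,c\}$. Conditions \textup{(i)} and \textup{(ii)} hold if $\{a,b,c\}$ is $r$-reduced and $u,\bar u$ are short.
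\end{lemma}

\begin{proof}
For the last assertion take $h=-\bar u$, and apply Lemma \ref{short}b to $-\bar u$ and to $u$, using
\[
u+ia-jb=-\bar u+((i+1)a-jb),\qquad \bar u+ia-jb=-u+((i+1)a-jb).
\]
In general, these identities and (ii) show that $u$ and $-\bar u$ are minimal. The set $F$ is a state, since it is obtained from $\{a,b,c\}$ by subtractions.

We argue by induction on the number of steps before the first exit from $(a,b;c)$. Suppose first that the next step is not a base step. If $c\ne u$, it is a side step preserving the hypotheses, by Lemma \ref{skip}. If $c=u$, Lemma \ref{skip} applied to $-\bar u=c-a$ shows that the step leads to $F$.

Now suppose that the next step is a base step. We show that one or two steps take $F$ to a state which satisfies the hypotheses for the new pair.

Put $e=a-b$. Write $\{u,\bar u\}=\{w,\bar w\}$ so that $d=w-b$ is shorter than $\bar d=\bar w-b$. By (ii), $d$ is longer than $d+b=w$ and than $d-e=-\bar w$. The same holds for $\bar d$. Hence
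\begin{equation}\label{signs}
d\text{ and }\bar d\text{ have positive scalar products with $e$ and with }-b.
\end{equation}

Rescale and choose orthonormal coordinates so that $v(e)=(1,0)$, and $a,b$ have height (second coordinate) $-z<0$. Since $\delta=1$ and $A\ge\kappa$, the height of $c$ is at least $\kappa-z$. The element $h$ is mixed and has length less than $1$. By Lemma \ref{short}a, $h=c-ma-nb$ with $m,n\ge1$. So its height is at least $\kappa+z$, and $z<1-\kappa$.

Let $\eta$ be the height of $u$. From $h\preceq u-a$ and $u\preceq c$ we get $\eta+z<1$ and $\eta\ge\kappa-z>0$. The heights of $u-\bar u$, $2u-b$ and $2\bar u-b$ all have absolute value
\[
2\eta+z\ge2\kappa-z>3\kappa-1>\sqrt2 .
\]
The heights of $u-b$ and $\bar u-b$ are $\eta+z$ and $-\eta$. Their first coordinates are positive by \eqref{signs}, with sum $2-\ip ae<2$. Therefore $\n d<\sqrt2$, and $d$ is the shortest edge of $F$.

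If $d>0$, the step from $F$ gives $\{d,\bar w,b\}$, and then $e>0$. If $d<0$, it gives $\{w,\bar w,-d\}$. The edges of this last state are $w-\bar w$, $2w-b$ and $e$, so the following step uses $e$. In all cases we reach the state $\{u,\bar u,b\}$ belonging to these new data:
\[
\begin{array}{l|c|c}
\text{case}&\text{new }(a,b)&\text{new }\{u,\bar u\}\\ \hline
d>0&(e,b)&\{d,\bar w\}\\
d<0,\ e>0&(b,e)&\{w,-d\}\\
d<0,\ e<0&(a,-e)&\{w,\bar w\}
\end{array}
\]
Up to order, the new pair $(a,b)$ is the one produced by the base step, and again $u+\bar u=a$. Since $d=w-b$ and $-d=\bar w-e$, each of $u,\bar u$ is either unchanged or diminished by a member of the new pair. Keeping their names accordingly, we retain $u\preceq c$ and (i).

It remains to check (ii). In the third case its inequalities are among the old ones. In the first two cases the new maximum is $\n d$, and the elements to be tested are respectively
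\[
d+ie-jb,\quad \bar d+ie-(j-1)b\qquad\text{and}\qquad -(d+je-ib),\quad -(\bar d+(j-1)e-ib),
\]
with $i\ge0$ and $j\ge1$. All are longer than $d$, by \eqref{signs}. The induction is complete.
\end{proof}

\begin{lemma}\label{lag}
Let $(a,b;c)$ be fat and wide. Let $u\preceq c$ be positive and minimal, with $\n u<\n{a-b}$. Then $\{a,b,u\}\sim\{a,b,c\}$.
\end{lemma}

\begin{proof}
We use the same induction, and may assume $u\ne c$. If the next step from $(a,b;c)$ is not a base step, Lemma \ref{skip} lets the induction proceed.

Suppose it is a base step. Follow the orbit of the wide state $(a,b;u)$ through its side steps, up to a state $(a,b;u_1)$ whose next step is a base step or an exit. We have $u_1\preceq c$, $u_1\ne c$ and $\n{u_1}<\n{a-b}$. By Lemma \ref{short}, applied to $\{a,b,c\}$ with $r$ slightly less than $\n{a-b}$, the element $u_1$ is minimal.

If $(a,b;u_1)$ makes a base step, both orbits acquire the same new pair, and the induction hypothesis applies with $u_1$. If it makes an exit, say to $\{u_1,a-u_1,b\}$, then $\n{a-u_1}<\n{a-b}$. For $r$ close enough to $\n{a-b}$, both $u_1$ and $a-u_1$ are short, and Lemma \ref{exit} concludes.
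\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $S_r$ be the semigroup generated by the positive short elements of $M$. Let $H_r$ be the set of its elements which are not sums of two of its elements. Neither depends on a choice of state.

Let $B$ be fat and $r$-reduced. If it has no short mixed element, then $H_r=B$. Otherwise label it as in Lemma \ref{short}. The short elements $\preceq c$ are finite in number, and Lemma \ref{short}b shows that $\preceq$ orders them totally. Let $u$ be the least positive one. Let $-\bar u$ be the greatest negative one, if there is one. By Lemma \ref{short}a, $S_r$ is generated by $a,b,u$, together with $\bar u$ when it exists. By Lemma \ref{lag},
\[
B\sim\{a,b,u\}.
\]
If $\bar u$ does not exist, then $H_r=\{a,b,u\}\sim B$. If it does, then $u+\bar u=ma+nb$ with $m,n\ge0$, and there are three cases.

\emph{Case $m+n=1$.} Say $u+\bar u=a$. Then $H_r=\{u,\bar u,b\}$, and $H_r\sim B$ by Lemma \ref{exit}.

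\emph{Case $m+n\ge2$, $(m,n)\ne(1,1)$.} Up to a factor, $u+\bar u=ma+nb$ is the only relation among the four generators. None is a sum of others, so $H_r=\{a,b,u,\bar u\}$. The relation singles out the pair $\{u,\bar u\}$, as the only side made of two terms with coefficient $1$. Within this pair, $v(\bar u)$ lies in the cone spanned by $v(a),v(b)$, and $v(u)$ lies in the opposite cone. So $H_r$ determines the state $\{a,b,u\}$.

\emph{Case $m=n=1$.} Again $H_r$ has four elements. We call it a \emph{parallelogram}.

We have shown that, unless $H_r$ is a parallelogram, all fat $r$-reduced states are equivalent. Two orbits of fat states both contain $r$-reduced states for every large $r$. So it suffices to show that, in the last case, $H_{r'}$ is not a parallelogram for some $r'>r$.

In that case $B^+=\{a,b,u\}$ is $r$-reduced, since a short edge would decompose an element of $H_r$. It is also fat. Indeed, if $u\ne c$, then \eqref{weights} gives $A-q_u\ge A(B)\ge\kappa r^2$ in $B^+$, and the conditions on $a,b$ are inherited from $B$.

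Let $f>0$ be the shortest edge of $B^+$, and put $r'=\n f$. Apply Lemma \ref{short}a to $B^+$ with any radius in $[r,r')$. It shows that a positive mixed element of length less than $r'$ equals $\bar u$ plus a non-negative combination of $a,b$. As there are no ties, $S_{r'}$ is generated by $a,b,u,\bar u,f$. Up to exchanging $a$ and $b$, one of the following holds:
\[
f=a-b,\qquad f=a-u=\bar u-b,\qquad f=u-a=b-\bar u .
\]
In the first case $S_{r'}$ is generated by $f,b,u,\bar u$, with the relation $u+\bar u=f+2b$. In the other two cases three generators suffice. So $H_{r'}$ is not a parallelogram. \qed

\section{Demonstration of the Geometrical Theorem}

\subsection{Proof of part a)}

We identify elements with their images. Let $\gamma\ge60^\circ$ be the largest angle of the triangle, at the vertex $c$. Put $P=a-c$ and $Q=b-c$. Then
\[
A=\n P\,\n Q\sin\gamma\ge\delta^2\sin\gamma .
\]
If $\gamma<120^\circ$, this is the first alternative. If $\gamma\ge120^\circ$, it is enough to prove that $k<\sin\gamma$.

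Suppose $k\ge\sin\gamma$, and put $\mu=q_a/A$, $\nu=q_b/A$. In the plane we have $-c=\mu P+\nu Q$, so $a=(1-\mu)P-\nu Q$. Since $\cos\gamma\le-\frac12$,
\[
(1-\mu)^2\n P^2+(1-\mu)\nu\n P\n Q<\n a^2\le\frac{A-q_a}{\sin\gamma}=(1-\mu)\n P\n Q .
\]
Hence $(1-\mu)\n P<(1-\nu)\n Q$. The same argument for $b$ gives the reverse inequality, a contradiction.

In both alternatives $A\ge\min(k,\kappa)\delta^2$. The element created by a step has length $\delta$, so \eqref{weights} shows that $\min(k,\kappa)$ does not decrease.

\subsection{Proof of part b)}

Normalize $\n\X=1$. Then $B_0$ is a state, in which $x_i$ has weight $x_i$. For $\{i,j,l\}=\{0,1,2\}$,
\[
\n{x_i'}^2=x_j^2+x_l^2\le x_j+x_l=A-q_{x_i}.
\]
So $k(B_0)\ge1$, and all $B_s$ are fat by a).

The sum $q_aa+q_bb+q_cc$ is invariant under subtractions and equals $1$ for $B_0$. Therefore $x_{0,s}A<1$. We also have $A\ge\kappa\delta^2$, and $A\ge\kappa\n{\alpha'}^2$ for each $\alpha\in B_s$. This gives the inequality. For $s=0$, as the direction of $\X$ tends to $(1,1,1)$, its left side tends to $2/\sqrt3$. \qed

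\section{Related work and remaining questions}

The SVA belongs to the class of subtractive algorithms studied by Brentjes \cite{Br}, who stressed that the projected triangle must not flatten. Measuring this by the area $A$ against a squared length is the method of Drouin \cite{Dr}. The quantity $A-q_\alpha$ refines it into an inequality preserved by every step. The constant $\sqrt3/2$ is also the critical determinant of the circular cylinder, found by Mahler \cite{Ma}.

Characterizing algebraic numbers by the finiteness of a set of normalized linear forms goes back to Minkowski \cite{Mi}, who used successive minima. Our Corollary is a criterion of this type for an algorithm which makes one subtraction at a time. The ellipses and hyperbolas traced by $v_\theta(\alpha)$ are familiar from the approximation of cubic numbers; see Dhanda and Haynes \cite{DH}. Metrics adapted to a complex cubic unit are used for best approximations by Chevallier \cite{Ch}.

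When the conjugate embeddings are part of the input, periodic algorithms are known. Those of Voronoi \cite{Vo} and Brentjes \cite{Br} compute fundamental units. Karpenkov proved that his $\sin^2$-algorithm is periodic in the totally real case \cite{K1}, and the complex case was settled in 2026 by Karpenkov \cite{K2} and Tagnon \cite{Ta}. The quantity which the complex $\sin^2$-algorithm maximizes is, in our notation, $1-E^2$. The periodicity theorem of \cite{Ta} yields an unspecified power of the fundamental unit. For the shortest-edge rule, Proposition \ref{cycle} gives a single cycle for each module, with the fundamental unit itself as multiplier. The SVA proper uses only the real vector $\X$, and these earlier results do not apply to it. The regularities observed experimentally in \cite{Dr} are accounted for by Theorem \ref{T1}.

We have not determined when a totally real expansion also has loops of norm $-1$. Nor do we know whether Theorems \ref{T1} and \ref{T4} extend to the shortest-edge rule on four or more numbers; the proofs of Theorem \ref{T3} and Lemma \ref{short} are planar.

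\end{document}
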